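\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Yb}{\overline Y}
\newcommand{\Yh}{\widehat Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{On optimal sampling strategies for the mean of infinite dimensional data in finite populations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the mean of a finite population with values in a separable Hilbert space, when auxiliary variables are known for every unit. Dey and Chaudhuri ranked three estimators under a few sampling designs, assuming fourth moments and a heteroscedastic linear model. We find the exact local asymptotic minimax risk over all estimators and all sampling designs, including fully sequential ones. This needs only second moments and covers a large class of losses. One design unbiased strategy, which uses no model, attains the bound for squared error under any prescribed moment condition stronger than finite variance. In the model of Dey and Chaudhuri it attains the bound for all these losses at once, and it is strictly more efficient than each of their strategies unless the degree of heteroscedasticity is $0$ or $1$. The moment condition cannot be removed: if the auxiliary variables take infinitely many values, no strategy is efficient for every superpopulation with finite variance.
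\end{abstract}

\section{Introduction}

Design based estimation of a mean curve was developed by \citet{CJ} and \citet{CGL}, among others. \citet{DC} moved to a separable Hilbert space. They compared the Horvitz--Thompson (HT), Rao--Hartley--Cochran (RHC) and generalized regression (GREG) estimators under simple random sampling without replacement (SRSWOR) and under the Lahiri--Midzuno--Sen (LMS), RHC and high entropy $\pi$PS (HE$\pi$PS) designs. Their main results, Theorems 3.1--3.3, assume fourth moments and a bounded size variable $X$. Under a linear model whose errors are scaled by $X^\eta$, the GREG estimator is the best of the three. The best of their designs for it is SRSWOR if $\eta<1/2$ and a HE$\pi$PS design if $\eta>1/2$.

A \emph{strategy} is a sampling design together with an estimator. In this article the comparison is extended to all strategies, and the linear model is dropped. The main results are the following.
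\begin{itemize}
\item Under second moments alone, we determine the local asymptotic minimax risk over all strategies. The estimator may be biased, and each unit may be chosen in the light of all earlier responses (Theorem \ref{thm:minimax}).
\item For each function $\rho\uparrow\infty$, one explicit design unbiased strategy attains the bound for squared error whenever $E\|Y\|^2\rho(\|Y\|)<\infty$ (Theorem \ref{thm:clt}). In the model of \citet{DC}, it is optimal for all our losses and strictly improves on all of their strategies for $\eta\notin\{0,1\}$. The gain can be an arbitrarily large factor (Theorem \ref{thm:compare} and the discussion after it).
\item No strategy attains the bound for all laws with $E\|Y\|^2<\infty$, unless the auxiliary variables take finitely many values (Theorem \ref{thm:imp}). Thus the moment condition in the preceding result is sharp.
\end{itemize}

The form of the optimal variance is classical. It goes back to \citet{Ney}, \citet{GJ} and \citet{IF}, and for curves in fixed strata to \citet{CJ}. Minimax results over prescribed sets of real valued populations were obtained by \citet{Ste} and, for unbiased estimators, by \citet{AL}. Three recent lower bounds are closer to ours. \citet{Arm} allows adaptive designs that treat the units in a fixed order, and bounds the risk for a real valued superpopulation parameter through a one dimensional least favourable submodel. \citet{LZ} treat a finite dimensional parametric model with adaptive choice among finitely many experiments. \citet{CM} prove convolution theorems for finite dimensional finite population targets and optimize the inclusion probabilities. Their designs do not depend on the responses, and their inclusion probabilities converge uniformly to a function bounded away from zero. Theorem \ref{thm:minimax} has an infinite dimensional finite population target, puts no condition on the design, and allows the sampling fraction to vanish. It concerns only the mean, whereas \citet{CM} treat general functionals.

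Estimating the Neyman allocation from a pilot is also an old idea \citep{Suk}. Adaptive designs attaining the optimal variance for real valued outcomes appear in \citet{HHK}, \citet{TM}, \citet{Cyt} and \citet{MPK}, and \citet{ADHT} attain the Godambe--Joshi bound for a given design. Our strategy is of the pilot type. Its new feature is that it works in a Hilbert space, for almost every population, with no smoothness or positivity assumption and under a moment condition that is shown to be minimal. \citet{CR} and \citet{Yam} showed that the plug-in Neyman rule has poor worst case behaviour. Theorem \ref{thm:imp} instead applies to every strategy, and the failure occurs at one fixed law as the sample size grows. We know of no earlier result of this kind.

Section \ref{sec:2} defines the strategies, and Section \ref{sec:3} compares them. Section \ref{sec:4} deals with the moment condition. Appendix A records what we use from \citet{DC}, and Appendix B contains the proofs.

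\section{Strategies based on infinite dimensional data}\label{sec:2}

Let $\cH\ne\{0\}$ be a separable Hilbert space, and write $(a\otimes b)y=\langle a,y\rangle b$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_{HS}$. We write $A\preceq B$ if $B-A$ is non negative definite. Unit $i\le N$ has a response $Y_i\in\cH$ and a known vector $Z_i\in\mathbb R^d$, which collects all covariates and any size variable. The target is $\Yb=N^{-1}\sum_iY_i$. The sample size is $n<N$, and $f=n/N$.

A strategy selects distinct units $i_1,\dots,i_n$ one at a time. The label $i_j$ is a measurable function of $Z_1,\dots,Z_N$, of $Y_{i_1},\dots,Y_{i_{j-1}}$ and of an independent randomization variable $U$. The strategy then reports an $\cH$ valued measurable function $T$ of $U$, the $Z_i$ and the sampled responses. We put $s=\{i_1,\dots,i_n\}$. A procedure that uses fewer than $n$ units is made into a strategy by adding unused ones. Every design of \citet{DC} is of this form. Expectation over the design, for a fixed population, is denoted by $E_d$.

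We now describe the proposed strategy. Fix a non decreasing unbounded function $\rho:[0,\infty)\to[1,\infty)$. Let $\Pi_j$ be the partition of $\mathbb R^d$ into the half open dyadic cubes of side $2^{-j}$ in $[-j,j)^d$ and the complement of that box. Let $\{A_1,\dots,A_J\}$ be the finest $\Pi_j$ with $J\le n^{1/4}$, and set
\[
k=\lceil n^{1/2}\rceil,\quad t=n^{1/16},\quad \varepsilon=\max\{n^{-1/16},1/\rho(t)\},\quad \beta=1-\varepsilon-J(2k+1)/n .
\]
Then $\beta\to1$ as $n\to\infty$. For the finitely many $n$ with $\beta\le0$, use SRSWOR and the sample mean. Cell $h$ consists of the $N_h$ units with $Z_i\in A_h$, and $q_h=N_h/N$. Empty cells are ignored. Throughout, $0/0=0$ and $x/0=\infty$ for $x>0$.

\medskip\noindent\emph{Stage 1.} Draw $\min(k,N_h)$ units from each cell by SRSWOR. Let $u_h^2$ be the mean squared distance of these responses from their average. Put
\[
\hat\kappa=\inf\Big\{c>0:\sum_hq_h\min(1/f,u_h/c)\le\beta\Big\},\qquad \hat w_h=\min(1/f,u_h/\hat\kappa).
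\]
Thus $\sum_hq_h\hat w_h\le\beta$, with equality if $\hat\kappa>0$.

\medskip\noindent\emph{Stage 2.} Independently across cells, draw a fresh SRSWOR sample of size
\[
n_h=\min\{N_h,\ \lceil nq_h(\hat w_h+\varepsilon)\rceil+k\}
\]
from the whole of cell $h$. Let $\bar y_h$ be its mean. The estimator is
\[
\Yh_\rho=\sum_hq_h\bar y_h .
\]

At most $Jk+n(\beta+\varepsilon)+J(k+1)=n$ units are observed. Conditioning on Stage 1 shows that $E_d\Yh_\rho=\Yb$ for every population. The numbers $w_h=n_h/(nq_h)$ satisfy
\begin{equation}\label{eq:w}
\max(\hat w_h,\varepsilon)\le w_h\le 1/f,\qquad n_h\ge\min(k,N_h),\qquad \sum_hq_h(w_h-\hat w_h)\le\varepsilon+J(k+1)/n .
\end{equation}

\section{Comparison of strategies under superpopulation models}\label{sec:3}

Let $(Y_i,Z_i)$, $i\ge1$, be independent with law $P$, and let $\mu$ be the law of $Z$. The $\nu$th population consists of the first $N=N_\nu$ units, and its sample size is $n=n_\nu$. Limits are taken as $\nu\to\infty$. We write $E_Q$ for expectation over both the population and the design when the units have law $Q$.

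\begin{assumption}\label{a1}
$N_\nu$ is strictly increasing, $n\to\infty$ and $f\to\lambda\in[0,1)$.
\end{assumption}
\begin{assumption}\label{a2}
$E\|Y\|^2<\infty$.
\end{assumption}
\begin{assumption}\label{a3}
$E\|Y\|^2\rho(\|Y\|)<\infty$.
\end{assumption}

With $\rho(x)=\log(e+x)$, Assumption \ref{a3} follows from the existence of any moment of order greater than two. By de la Vall\'ee Poussin's lemma, a law satisfying Assumption \ref{a2} satisfies Assumption \ref{a3} for some $\rho$. Nothing is assumed about $\mu$.

Let $m(z)$ and $C(z)$ be the conditional mean and covariance operator of $Y$ given $Z=z$, and let $\sigma^2=\tr C$. An \emph{allocation} is a measurable $w:\mathbb R^d\to[0,\infty)$ with $\lambda w\le1$, $Ew\le1$ and $E(\sigma^2/w)<\infty$. It corresponds to inclusion probabilities close to $fw(Z_i)$. Put
\[
\Sigma_w=E\big[C/w-\lambda C\big],
\]
and let $G_w$ be a centred Gaussian element of $\cH$ with covariance operator $\Sigma_w$.

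The function $F(\kappa)=E\min(1/\lambda,\sigma/\kappa)$ is continuous on $(0,\infty)$. It decreases from $F(0+)=F(0)$ to $0$. Call $\kappa$ a \emph{root} if $\kappa>0$ and $F(\kappa)=1$, or if $\kappa=0$ and $F(0)\le1$. A root exists, and it is positive if $\mu(\sigma>0)>\lambda$. By monotonicity, the allocation
\[
w_*=\min(1/\lambda,\sigma/\kappa)
\]
is the same a.e.\ for all roots. We write $\Sigma_*$ and $G_*$ for $\Sigma_{w_*}$ and $G_{w_*}$, and put
\[
v=v(P)=\tr\Sigma_*=E[\sigma(\kappa-\lambda\sigma)_+].
\]
The next proposition is Neyman's optimality property with a remainder term.

\begin{proposition}\label{prop:ney}
Under Assumption \ref{a2}, every allocation $w$ satisfies
\[
\tr\Sigma_w\ \ge\ v+\kappa^2\big(1-E[w\one\{\sigma>0\}]\big)\ \ge\ v .
\]
If $\tr\Sigma_w=v$, then $w=w_*$ a.e.\ on $\{\sigma>0\}$.
\end{proposition}

Let $\cN(P,\delta)$ be the set of laws $Q\ll P$ with $Z$-marginal $\mu$ and $|dQ/dP-1|\le\delta$.

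\begin{theorem}\label{thm:clt}
Suppose that Assumptions \ref{a1} and \ref{a3} hold. For almost every sequence of populations, under the design of Section \ref{sec:2},
\[
\sqrt n(\Yh_\rho-\Yb)\xrightarrow{\mathcal L}G_*\qquad\text{and}\qquad nE_d\|\Yh_\rho-\Yb\|^2\to v .
\]
If $\delta_\nu\to0$ and the $\nu$th population is drawn from $Q_\nu\in\cN(P,\delta_\nu)$, both conclusions hold under the joint law of the population and the sample.
\end{theorem}

A \emph{loss} is a function $\ell(y)=\varphi(\|y\|_0)$, where $\|\cdot\|_0$ is a continuous seminorm on $\cH$ and $\varphi\ge0$ is bounded, continuous and non decreasing. The seminorm may be the norm, the modulus of a linear functional, or the maximum of several such moduli. Define
\[
\cR(\ell)=\inf_wE\ell(G_w),
\]
the infimum being over all allocations.

\begin{theorem}\label{thm:minimax}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, that $\delta_\nu\to0$ and that $\sqrt n\,\delta_\nu\to\infty$. For every loss $\ell$,
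\[
\lim_{\nu\to\infty}\ \inf_{\rm strategies}\ \sup_{Q\in\cN(P,\delta_\nu)}E_Q\,\ell\big(\sqrt n(T-\Yb)\big)=\cR(\ell).
\]
For $\ell(y)=\|y\|^2$ the limit equals $v$, and under Assumption \ref{a3} it is attained by $\Yh_\rho$.
\end{theorem}

The strategies in the infimum may depend on $P$. The proof shows that $\cR(\ell)$ is approached by designs that do not look at the responses. So sequential selection can help, to first order, only by learning $P$. The neighbourhoods are nonparametric, so the theorem does not conflict with the gains available when a regression model is known to be exact \citep{Roy}.

In general the best allocation depends on the loss, and for losses other than squared error our attaining designs use $P$. This dependence disappears when the conditional covariance operators are proportional, as they are in \citet{DC}. In the next theorem $X$ is their size variable, and $\Delta$ is the asymptotic covariance operator of any one of their strategies (see Appendix A).

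\begin{theorem}\label{thm:compare}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. In the statements about $\Delta$, suppose also that the conditions in Appendix A hold.
\begin{itemize}
\item[(i)] Without any regression model, $v\le\tr\Delta$.
\item[(ii)] If $C(z)=\sigma^2(z)C_0$ for a fixed operator $C_0$ of trace one, then $\Sigma_*\preceq\Sigma_w$ for every allocation $w$, and $\Sigma_*\preceq\Delta$. Under Assumption \ref{a3}, $\Yh_\rho$ then attains the limit in Theorem \ref{thm:minimax} for every loss.
\item[(iii)] Let $Y=m(Z)+X^\eta\tilde e$, where $m$ is arbitrary, $X$ is non degenerate, and $\tilde e$ is centred, independent of $Z$ and has a positive definite covariance operator $\tilde C$. Then $\Delta-\Sigma_*$ is positive definite, except possibly in three cases: $\eta=0$ under SRSWOR or LMS sampling; $\eta=1$ under HE$\pi$PS sampling; and $\eta=1$, $\lambda=0$ under RHC sampling.
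\end{itemize}
\end{theorem}

Table \ref{tab} shows the covariance operators when $m$ is linear. The ratio of each of the first three entries to the last is unbounded for every $\eta>0$ other than $1$. To see this, take $\lambda=0$, and let $X$ equal $b$ with probability $b^{-\eta}$ and $1$ otherwise. Then $(EX^\eta)^2\le4$, while $EX^{2\eta}\ge b^\eta$ and $EX\,EX^{2\eta-1}\ge(1-b^{-\eta})b^{|1-\eta|}$.

\begin{table}[h]
\centering
\caption{Asymptotic covariance operators as multiples of $\tilde C$. The constant $c_\lambda$ is described in Appendix A. The last line is the value of $\Sigma_*$ when $\lambda X^\eta\le EX^\eta$ a.s.}\label{tab}
\medskip
\begin{tabular}{ll}
\hline
Strategy & Multiple of $\tilde C$\\
\hline
GREG, SRSWOR or LMS & $(1-\lambda)EX^{2\eta}$\\
GREG, HE$\pi$PS & $EX\,EX^{2\eta-1}-\lambda EX^{2\eta}$\\
GREG, RHC & $c_\lambda\,EX\,EX^{2\eta-1}$\\
$\Yh_\rho$ & $(EX^\eta)^2-\lambda EX^{2\eta}$\\
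\hline
\end{tabular}
\end{table}

The optimal covariance operator can be estimated from the sample. Let $\hat C_h$ be the covariance operator of the Stage 2 responses in cell $h$, with divisor $n_h$, and let $\hat\Sigma=\sum_hq_h(1/w_h-f)\hat C_h$.

\begin{theorem}\label{thm:cov}
Under Assumptions \ref{a1} and \ref{a3}, for almost every sequence of populations, $\|\hat\Sigma-\Sigma_*\|_{HS}\to0$ in design probability.
\end{theorem}

\section{The cost of learning the heteroscedasticity}\label{sec:4}

The strategy $\Yh_\rho$ learns $\sigma$ from the data, so $\eta$ need not be estimated or tested. It does require $\rho$ to be chosen in advance. Each law with finite variance is covered by some $\rho$, and one may ask whether a better strategy covers all such laws at once. The answer is negative.

\begin{theorem}\label{thm:imp}
Suppose that Assumption \ref{a1} holds and that $\mu$ is not concentrated on a finite set. For every sequence of strategies there are a law $P$, with $Z$-marginal $\mu$ and $E\|Y\|^2<\infty$, and a constant $M<\infty$ such that
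\[
\limsup_{\nu\to\infty}E_P\min\{n\|T-\Yb\|^2,M\}>v(P).
\]
\end{theorem}

At this fixed law, $\sqrt n(T-\Yb)$ does not converge in distribution to $G_*$, and $n$ times the mean squared error does not converge to $v$. This is so both in the almost sure design based sense and under the joint law. The law can be taken with $Y$ in a one dimensional subspace.

The reason is a conflict between two requirements. An efficient strategy must spend a vanishing share of its sample on a region where $Y$ is constant. But such a region may hide rare large values, which add little to the variance and yet move $\Yb$ by many multiples of $n^{-1/2}$. Perturbations by rare values go back to \citet{BS}. We obtain a single bad law by applying Baire's theorem twice; for an early statistical use of category arguments, see \citet{Fre}.

\appendix
\section*{Appendix A: The strategies used for comparison}

In \citet{DC}, the size variable $X$ is positive and at most $b$, $EX^{-2}<\infty$, and $\max_iX_i/\min_iX_i$ is a.s.\ bounded. The response and the covariates have fourth moments, and the covariates have a non singular covariance matrix. For HE$\pi$PS designs it is also assumed that $\lambda<EX/b$.

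Under these conditions, their Propositions 3.1--3.3 give almost sure Gaussian limits for the HT and GREG estimators under SRSWOR, LMS and HE$\pi$PS sampling, and for the RHC and GREG estimators under RHC sampling. The six covariance operators are computed in the proof of their Lemma 3. Each can be written as
\begin{equation}\label{eq:Delta}
\Delta=E\big[a(X)\,(Y-g(Z))\otimes(Y-g(Z))\big].
\end{equation}
Here $g$ is an affine function that depends on the strategy. The weight $a(X)$ is $1-\lambda$ for SRSWOR and LMS sampling, $EX/X-\lambda$ for HE$\pi$PS sampling, and $c_\lambda EX/X$ for RHC sampling. By their Lemma 2 and its proof, $c_\lambda\ge1-\lambda$ and $c_0=1$.

\section*{Appendix B: Lemmas and proofs}

Every loss is bounded and uniformly continuous, and its sublevel sets are closed, convex and symmetric. We begin with standard facts on Gaussian elements.

\begin{lemma}\label{lem:gauss}
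Let $G,G'$ be centred Gaussian elements of $\cH$, and let $\ell$ be a loss.
\begin{itemize}
\item[(a)] $E\ell(G+y)\ge E\ell(G)$ for all $y\in\cH$. If $\operatorname{Cov}G\preceq\operatorname{Cov}G'$, then $E\ell(G)\le E\ell(G')$.
\item[(b)] If $\operatorname{Cov}G=E(V\otimes V)$ and $\operatorname{Cov}G'=E(V'\otimes V')$ for jointly defined $V,V'$, then $G$ and $G'$ can be coupled so that $E\|G-G'\|^2=E\|V-V'\|^2$.
\item[(c)] If $E\|G\|^2\ge x\ge0$, then $E\min(\|G\|^2,M)\ge x-3x^2/M$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) is Anderson's inequality \citep{And,Bog}. The second follows by writing $G'$ as $G$ plus an independent Gaussian element. For (b), take the centred Gaussian element of $\cH\times\cH$ with the same second moments as $(V,V')$. For (c), scale $G$ down until $E\|G\|^2=x$. Then use $\min(y,M)\ge y-y^2/M$ and $E\|G\|^4\le3x^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ney}]
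Where $\sigma>0$, the function $u\mapsto\sigma^2/u+\kappa^2u$ on $\{u>0:\lambda u\le1\}$ has its unique minimum at $w_*$. Integrating over $\{\sigma>0\}$ gives
\[
\tr\Sigma_w+\kappa^2E[w\one\{\sigma>0\}]\ge v+\kappa^2Ew_*=v+\kappa^2 .
\]
Since $Ew\le1$, both claims follow.
\end{proof}

For the next three lemmas, let $p_h=\mu(A_h)$. Let $\Yb_h$ and $C_h$ be the mean and the covariance operator (with divisor $N_h$) of all responses in cell $h$, and let $S_h^2=\tr C_h$. Put
\[
\tau=N^{-1}\sum_i\|Y_i\|^2\one\{\|Y_i\|>t\},\qquad \Sigma_\nu=\sum_hq_h(1/w_h-f)C_h .
\]
Let $r_\nu,C_\nu,S_\nu,u_\nu,\hat w_\nu,w_\nu$ be the step functions equal to $q_h/p_h,C_h,S_h,u_h,\hat w_h,w_h$ on $A_h$. On empty cells the first four are $0$ and the last two are $1$. Cells with $p_h=0$ are a.s.\ empty. Thus $\Sigma_\nu=\int r_\nu(1/w_\nu-f)C_\nu\,d\mu$.

\begin{lemma}\label{lem:pop}
Under Assumptions \ref{a1} and \ref{a3}, almost surely,
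\begin{equation}\label{eq:S}
\frac\tau\varepsilon\to0,\quad \frac1N\sum_i\|Y_i\|^2\to E\|Y\|^2,\quad \int|r_\nu-1|\,d\mu\to0,\quad \int\|r_\nu C_\nu-C\|_1\,d\mu\to0 .
\end{equation}
Under $Q_\nu\in\cN(P,\delta_\nu)$ with $\delta_\nu\to0$, these limits hold in probability, and the first two hold in mean.
\end{lemma}

\begin{proof}
We have $\tau/\varepsilon\le N^{-1}\sum_i\|Y_i\|^2\rho(\|Y_i\|)\one\{\|Y_i\|>t\}$ and $t\to\infty$. The first limit follows from the strong law under $P$, and by taking expectations under $Q_\nu$.

Let $g(y,z)$ be a $P$-integrable function with values in a separable Banach space. Let $[g]_\nu$ equal $(Np_h)^{-1}\sum_{Z_i\in A_h}g(Y_i,Z_i)$ on $A_h$. We claim that $[g]_\nu\to E(g\mid Z)$ in $L^1(\mu)$, a.s.\ under $P$ and in probability under $Q_\nu$.

First let $g$ be an indicator. By Hoeffding's inequality, all $J$ averages $N^{-1}\sum_{Z_i\in A_h}g(Y_i,Z_i)$ are within $N^{-1/3}$ of their means, except with the summable probability $2J\exp(-2N^{1/3})$. Also $JN^{-1/3}\to0$, and passing from $Q_\nu$ to $P$ changes the means by at most $\delta_\nu$ in total. The claim now follows from the martingale convergence theorem for the partitions $\Pi_j$.

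For general $g$, take a simple function $g'$ close to $g$ in $L^1(P)$. Then $\int\|[g]_\nu-[g']_\nu\|d\mu\le N^{-1}\sum_i\|(g-g')(Y_i,Z_i)\|$. The right side tends a.s.\ to $E\|g-g'\|$ under $P$, and has mean at most $(1+\delta_\nu)E\|g-g'\|$ under $Q_\nu$. This proves the claim.

Taking $g=\|y\|^2$ and $g=1$ gives the second and third limits. The second holds in mean under $Q_\nu$ because the expectations converge. Finally, take $g=y$ and $g=y\otimes y$, the latter in the trace class. Then $r_\nu C_\nu=[y\otimes y]_\nu-[y]_\nu\otimes[y]_\nu/r_\nu$ tends to $C$ in measure. Its trace norm is at most $[\|y\|^2]_\nu$, which converges in $L^1(\mu)$. Vitali's theorem gives the last limit. Under $Q_\nu$, apply this argument along a.s.\ convergent subsequences.
\end{proof}

\begin{lemma}\label{lem:cov}
Draw an SRSWOR sample of size at least $\min(k,N_h)$ from each cell, and let $\hat C_h$ be its covariance operator, with the sample size as divisor. Then both $\sum_hq_hE_d\|\hat C_h-C_h\|_{HS}$ and $\sum_hq_hE_d|\tr\hat C_h-S_h^2|$ are at most
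\[
3t^2k^{-1/2}+4\tau\le\varepsilon\,(3n^{-1/16}+4\tau/\varepsilon).
\]
\end{lemma}

\begin{proof}
For Hilbert space valued data, the sample mean in a cell has mean squared error at most $k^{-1}$ times the cell mean of the squared norms. Let $\tau_h$ be the analogue of $\tau$ in cell $h$. Split $Y_i\otimes Y_i$ according to whether $\|Y_i\|\le t$. Its sample mean then has expected error at most $t^2k^{-1/2}+2\tau_h$.

Let $\bar y$ be the sample mean of the responses. The error in $\bar y\otimes\bar y$ is at most $\|\bar y-\Yb_h\|(\|\bar y\|+\|\Yb_h\|)$. By the Cauchy--Schwarz inequality, this has mean at most $2(t^2+\tau_h)k^{-1/2}$. Add the two bounds and use $\sum_hq_h\tau_h=\tau$. The argument for traces is the same.
\end{proof}

The next proof uses the coupling of \citet{Haj}. As in \citet{DC}, we pass to infinite dimensions by uniform approximation \citep{KMM}.

\begin{lemma}\label{lem:clt}
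Fix the populations and the sizes $n_h$, with $n_h\ge\min(k,N_h)$ and $w_h\ge\varepsilon$. Let $\Yh=\sum_hq_h\bar y_h$ be the Stage 2 estimator. Then
\begin{equation}\label{eq:mse}
\tr\Sigma_\nu\le nE_d\|\Yh-\Yb\|^2\le(1+1/k)\tr\Sigma_\nu .
\end{equation}
If \eqref{eq:S} holds and $\|\Sigma_\nu-\Sigma\|_1\to0$, then $\sqrt n(\Yh-\Yb)$ converges in law to the centred Gaussian distribution with covariance operator $\Sigma$.
\end{lemma}

\begin{proof}
A cell with $n_h=N_h$ contributes no error. Any other cell has $N_h>n_h\ge k$, and contributes $q_h(1/w_h-f)S_h^2N_h/(N_h-1)$ to the middle term of \eqref{eq:mse}. This proves \eqref{eq:mse}.

Put $R_i=Y_i-\Yb_h$ in cell $h$, and give the units independent uniform labels. Let $s_h$ be the $n_h$ units of the cell with the smallest labels. Let $s_h'$ be those whose label is at most $n_h/N_h=fw_h$. Then
\[
\sqrt n(\Yh-\Yb)=\sum_h\frac1{\sqrt n\,w_h}\sum_{i\in s_h}R_i .
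\]
Define $V$ in the same way with $s'_h$ in place of $s_h$. Given $|s_h'|$, the symmetric difference of $s_h$ and $s_h'$ is an SRSWOR sample of size $\big||s_h'|-n_h\big|$. This size has mean at most $\sqrt{n_h}$, and it is $0$ if $n_h=N_h$. The differences in distinct cells are independent and centred. Hence
\[
E_d\|\sqrt n(\Yh-\Yb)-V\|^2\le\sum_{h:\,n_h<N_h}\frac{\sqrt{n_h}\,S_h^2}{nw_h^2}\le k^{-1/2}\Big(\tr\Sigma_\nu+N^{-1}\sum_i\|Y_i\|^2\Big)\to0 .
\]

The $R_i$ sum to zero in each cell. So $V$ is the sum of the independent centred terms $V_i=(\one\{i\in s_h'\}-fw_h)R_i/(\sqrt n\,w_h)$, and $\operatorname{Cov}V=\Sigma_\nu$. We have $\|V_i\|\le\|R_i\|/(\sqrt n\,\varepsilon)$ and $E_d\|V_i\|^2\le\|R_i\|^2/(N\varepsilon)$. Fix $a>0$. For large $\nu$ we have $a\sqrt n\,\varepsilon\ge4t$, and then
\[
\sum_iE_d\|V_i\|^2\one\{\|V_i\|>a\}\le\frac1{N\varepsilon}\sum_i\|R_i\|^2\one\{\|R_i\|>4t\}\le\frac{4\tau}\varepsilon\to0 .
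\]
For the last inequality, let $R_i'$ be $Y_i\one\{\|Y_i\|>t\}$ centred within its cell. Then $\|R_i-R_i'\|\le2t$, so $\|R_i\|>4t$ implies $\|R_i\|\le2\|R_i'\|$. Also $\sum_i\|R_i'\|^2\le N\tau$.

By the Lindeberg--Feller theorem, every finite dimensional projection of $V$ has the required limit. Let $\mathsf P_j$ project onto the orthogonal complement of the first $j$ vectors of an orthonormal basis. Then $E_d\|\mathsf P_jV\|^2\to\tr(\mathsf P_j\Sigma)$, which tends to $0$ as $j\to\infty$. The conclusion follows from Theorem 3.2 of \citet{Bil}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:cov}]
Fix a sequence of populations satisfying \eqref{eq:S}, and put $D=\sum_hq_h|u_h^2-S_h^2|$. By Lemma \ref{lem:cov}, $E_dD/\varepsilon\to0$. Realize the Stage 1 samples on one probability space. Every subsequence has a further subsequence along which $D/\varepsilon\to0$ a.s. Fix such an outcome. We show that $\|\Sigma_\nu-\Sigma_*\|_1\to0$ along it, and for this we may pass to further subsequences.

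By \eqref{eq:S}, $r_\nu u_\nu^2\to\sigma^2$ in $L^1(\mu)$. Hence $r_\nu u_\nu=\sqrt{r_\nu}\,\sqrt{r_\nu u_\nu^2}\to\sigma$ in $L^1(\mu)$. In particular, $\hat\kappa\le\beta^{-1}\sum_hq_hu_h$ is bounded. Using \eqref{eq:w}, we may assume that $\hat\kappa\to c$ and that, $\mu$-a.e.,
\[
r_\nu\to1,\qquad C_\nu\to C,\qquad u_\nu\to\sigma,\qquad w_\nu-\hat w_\nu\to0 .
\]
If $c>0$, then eventually $\int r_\nu\hat w_\nu\,d\mu=\beta$, and $r_\nu\hat w_\nu\le r_\nu u_\nu/\hat\kappa$ is uniformly integrable. So $F(c)=1$. If $c=0$, Fatou's lemma gives $F(0)\le1$. In both cases $c$ is a root, and $w_\nu\to w_*$ a.e.\ on $\{\sigma>0\}$.

Since $u_h^2/\hat w_h=\max(fu_h^2,\hat\kappa u_h)$, \eqref{eq:w} gives
\begin{equation}\label{eq:dom}
\|r_\nu(1/w_\nu-f)C_\nu\|_1\le r_\nu S_\nu^2/w_\nu\le r_\nu(u_\nu^2+\hat\kappa u_\nu)+r_\nu|S_\nu^2-u_\nu^2|/\varepsilon .
\end{equation}
The right side tends to $\sigma^2+c\sigma$ in $L^1(\mu)$. So the left side is uniformly integrable, and its integral over $\{\sigma=0\}$ tends to $0$. Vitali's theorem now gives $\|\Sigma_\nu-\Sigma_*\|_1\to0$.

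It follows that $\Sigma_\nu\to\Sigma_*$ in design probability. Apply Lemma \ref{lem:clt} conditionally on Stage 1 along the subsequences above. Bounded convergence then gives $\sqrt n(\Yh_\rho-\Yb)\xrightarrow{\mathcal L}G_*$.

Next, integrate \eqref{eq:dom} and use $\hat\kappa\sum_hq_hu_h\le\beta^{-1}\sum_hq_hu_h^2$. This gives
\[
\tr\Sigma_\nu\le(1+1/\beta)\Big(N^{-1}\sum_i\|Y_i\|^2+D\Big)+D/\varepsilon .
\]
The right side converges in mean, so $\tr\Sigma_\nu$ is uniformly integrable. By \eqref{eq:mse}, $nE_d\|\Yh_\rho-\Yb\|^2\to v$.

Under $Q_\nu$, realize all populations on one probability space. Then \eqref{eq:S} holds a.s.\ along a further subsequence of any subsequence. So the limit law and the convergence of $\Sigma_\nu$ in probability hold under the joint law. The last display still gives uniform integrability, by Lemmas \ref{lem:pop} and \ref{lem:cov}. This completes the proof of Theorem \ref{thm:clt}.

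Finally, $\|\hat\Sigma-\Sigma_\nu\|_{HS}\le\varepsilon^{-1}\sum_hq_h\|\hat C_h-C_h\|_{HS}$. The right side has design mean tending to $0$, by Lemma \ref{lem:cov} applied to Stage 2. This proves Theorem \ref{thm:cov}.
\end{proof}

We turn to the lower bound. Write $e=Y-m(Z)$. The next lemma adds a little independent noise, so that the conditional covariance becomes exactly constant on finitely many sets.

\begin{lemma}\label{lem:approx}
Suppose that Assumption \ref{a2} holds. Let $\gamma>0$, and let $A\subset\mathbb R^d$ be a Borel set. There are
\begin{itemize}
\item a finite partition $\{B_h\}$ of $\mathbb R^d$ up to a null set, with $\mu(B_h)>0$ and each $B_h$ inside $A$ or $A^c$;
\item a subspace $\cH_0$ of finite dimension $d_0$, and positive definite operators $K_h$ on it;
\item a bounded $\cH_0$ valued function $\xi$ of $(Y,Z)$ and an independent vector of random signs,
\end{itemize}
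such that $E(\xi\mid Z)=0$, $E(\xi\otimes\xi\mid Z)=I$, and $e=K_h^{1/2}\xi+\zeta$ on $\{Z\in B_h\}$ with $E\|\zeta\|^2\le\gamma^2$.
\end{lemma}

\begin{proof}
Truncate $e$, project it onto a finite dimensional subspace $\cH_0\neq\{0\}$, and centre it given $Z$. This yields a bounded $e'$ with $E(e'\mid Z)=0$ and $E\|e-e'\|^2\le\gamma^2/4$. The matrices $K(z)=E(e'\otimes e'\mid Z=z)$ are bounded. So there is a partition of the required kind such that $K(z)$ varies by at most $a=\gamma^2/(8d_0)$ in operator norm on each $B_h$. Pick $z_h\in B_h$ and put $K_h=K(z_h)+aI$. Then $0\preceq K_h-K(z)\preceq2aI$ on $B_h$. With $\chi$ a vector of $d_0$ independent symmetric signs, set
\[
\xi=K_h^{-1/2}\big(e'+(K_h-K(Z))^{1/2}\chi\big)\quad\text{on }\{Z\in B_h\}.
\]
The added noise has mean squared norm at most $2ad_0=\gamma^2/4$, and the claims follow.
\end{proof}

For a Borel set $A$, let $n_A$ be the number of sampled units with $Z_i\in A$. For $c>0$, put
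\[
\cR(\ell,c)=\inf\{E\ell(G_w):\ w\text{ an allocation},\ E[w\one_{A^c}]\le c\}.
\]
The next lemma follows the Bayesian route to the H\'ajek--Le Cam theorem \citep[Chapter 8]{vdV}. The martingale expansion of the likelihood is as in \citet{Arm}. Here, however, the information is left random. The posterior spread is then identified with that of the allocation the strategy has actually used.

\begin{lemma}\label{lem:bayes}
Suppose that Assumptions \ref{a1} and \ref{a2} hold and that $\sqrt n\,\delta_\nu\to\infty$. For every loss $\ell$, Borel set $A$ and $\alpha>0$, there are priors $\Lambda_\nu$ on $\cN(P,\delta_\nu)$ such that every sequence of strategies satisfies
\[
\liminf_{\nu\to\infty}\int E_Q\Big[\ell\big(\sqrt n(T-\Yb)\big)-\cR(\ell,1-n_A/n+\alpha)\Big]\Lambda_\nu(dQ)\ge-\alpha .
\]
\end{lemma}

\begin{proof}
We may assume that $\ell\le1$. Fix $0<\gamma\le\min(\alpha,1/2)$. Below, $\omega(\gamma)$ denotes quantities that depend only on $\gamma$, $\ell$ and $E\sigma^2$, and tend to $0$ with $\gamma$. A perturbation with mean squared norm $O(\gamma)$ changes an expected loss by at most $\omega(\gamma)$. The same is true of multiplication by $\sqrt{1+\gamma}$, because $\sup_x|\varphi(x\sqrt{1+\gamma})-\varphi(x)|\to0$.

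Apply Lemma \ref{lem:approx}, attaching signs to every unit. In this proof cell $h$ refers to $B_h$. Let $p_h=\mu(B_h)$, let $q_h$ be the fraction of the population in cell $h$, and let $na_h$ be the number of sampled units in it. Put $b_h=q_h-fa_h\ge0$.

\smallskip\noindent\emph{Step 1: the prior.}
Let $\Gamma$ be the law of independent vectors $\theta_h\sim N(0,I/(\gamma p_h))$ in $\cH_0$, and write $\theta=(\theta_h)$. Choose first $M_1$ and then $M_2$ so that
\begin{equation}\label{eq:M}
4d_0+4\int\|\theta\|^2d\Gamma\le\gamma M_1^2,\qquad\int_{\|\theta\|>M_2}\exp(M_1\|\theta\|)\,d\Gamma\le\gamma .
\end{equation}
In particular $\Gamma(\|\theta\|\le M_2)\ge1/2$. For $\|\theta\|\le M_2$ and large $\nu$, let $P_\theta$ have density $1+\langle\theta_h,\xi\rangle/\sqrt n\in[0,2]$ on $\{Z\in B_h\}$ with respect to the law of $(Y,Z,\chi)$. Its $(Y,Z)$-marginal belongs to $\cN(P,\delta_\nu)$ for large $\nu$. Moreover,
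\[
E_\theta(\xi\mid Z)=\theta_h/\sqrt n,\qquad\operatorname{Cov}_\theta(\xi\mid Z)=I+O(n^{-1/2}).
\]
The prior is $\Gamma$ conditioned on $\|\theta\|\le M_2$. We write $\overline E$ for expectation over the prior, the population and the design.

Let $\mathcal D$ consist of $U$, all the $Z_i$, the sampled labels, and the responses and signs of the sampled units. The event $\{i_1=j_1,\dots,i_l=j_l\}$ depends only on $U$, the $Z_i$ and $Y_{j_1},\dots,Y_{j_{l-1}}$. This has three consequences under $P_\theta$. Each newly drawn unit has, given the past, its conditional law given its own $Z_i$. Given $\mathcal D$, the unsampled units are independent and also have these conditional laws. The likelihood ratio of $\mathcal D$ relative to $\theta=0$ is
\[
L(\theta)=\prod_{i\in s}\big(1+\langle\theta_{h(i)},\xi_i\rangle/\sqrt n\big),
\]
where $h(i)$ is the cell of unit $i$.

\smallskip\noindent\emph{Step 2: simplifying the target.}
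Let $\Yb{}^\circ=\Yb-N^{-1}\sum_i\zeta_i$ and $\Phi_h=E[(\xi\otimes\zeta)\one\{Z\in B_h\}]$. Since $E\zeta=0$,
\[
nE_\theta\|\Yb-\Yb{}^\circ\|^2\le\Big\|\sum_h\Phi_h\theta_h\Big\|^2+2\gamma^2 .
\]
The coordinates of the vectors $p_h^{-1/2}\xi\one\{Z\in B_h\}$ are orthonormal in $L^2$. By Bessel's inequality, the first term on the right has $\Gamma$-mean $\sum_h\|\Phi_h\|_{HS}^2/(\gamma p_h)\le\gamma$. Hence $n\overline E\|\Yb-\Yb{}^\circ\|^2\le4\gamma$, and replacing $\Yb$ by $\Yb{}^\circ$ costs at most $\omega(\gamma)$.

For a function $\Psi$ of $\mathcal D$, we have
\[
\sqrt n(\Yb{}^\circ-T)=\Psi+\sum_hb_hK_h^{1/2}\theta_h+\sqrt f\sum_hK_h^{1/2}N^{-1/2}\sum_{i\notin s,\ h(i)=h}\big(\xi_i-\theta_h/\sqrt n\big).
\]
Given $(\theta,\mathcal D)$, the inner sum has $Nb_h$ independent, centred, bounded terms. Let $\psi(\theta,\mathcal D)$ be the expected value of $\ell$ at the right side when its last term is replaced by a centred Gaussian vector with covariance $f\sum_hb_hK_h$. This replacement changes the conditional expected loss by $o(1)$, uniformly in $(\theta,\mathcal D)$. Indeed, the Lindeberg--Feller theorem applies along any sequence on which the $b_h$ converge, and the translates of $\ell$ form a bounded equicontinuous family. Therefore
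\begin{equation}\label{eq:s2}
\overline E\,\ell\big(\sqrt n(T-\Yb)\big)\ge\overline E\psi-\omega(\gamma)-o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the posterior.}
Put $\Xi_h=n^{-1/2}\sum_{i\in s,\,h(i)=h}\xi_i$, $\mathcal E=\{\|\Xi\|\le M_1\}$ and
\[
\tilde L(\theta)=\exp\sum_h\big(\langle\theta_h,\Xi_h\rangle-a_h\|\theta_h\|^2/2\big).
\]
Under $\theta=0$, the matrix $n^{-1}\sum_{i\in s,\,h(i)=h}(\xi_i\otimes\xi_i-I)$ is an average of $n$ bounded martingale differences, so it tends to $0$ in probability. A Taylor expansion gives $\sup_{\|\theta\|\le M_2}|\log L-\log\tilde L|\to0$ in probability. On $\mathcal E$, both $L$ and $\tilde L$ are at most $\exp(M_1\|\theta\|)$. Thus
\begin{equation}\label{eq:L}
E_0\Big[\one_{\mathcal E}\sup_{\|\theta\|\le M_2}|L-\tilde L|\Big]\to0 .
\end{equation}
Under $P_\theta$, the vector $(\Xi_h-a_h\theta_h)_h$ is a sum of martingale differences, with mean squared norm at most $2d_0$. So $E_\theta\|\Xi\|^2\le4d_0+2\|\theta\|^2$, and \eqref{eq:M} gives $\overline E\one_{\mathcal E^c}\le\gamma$.

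For fixed $\mathcal D$, the measure $\tilde L\,d\Gamma$ is proportional to a Gaussian law under which the $\theta_h$ are independent with covariances $I/(a_h+\gamma p_h)$. Let $\psi_0(\mathcal D)$ be the expected loss of a centred Gaussian vector with covariance $\sum_hc_hK_h$, where
\[
c_h=\frac{b_h^2}{a_h+\gamma p_h}+fb_h .
\]
The formula for $\psi$ makes sense for all $\theta$, and Lemma \ref{lem:gauss}(a) gives $\int(\psi-\psi_0)\tilde L\,d\Gamma\ge0$. On $\mathcal E$, restricting this integral to $\|\theta\|\le M_2$ changes it by at most $\gamma$, by \eqref{eq:M}. Now take $E_0$, use \eqref{eq:L}, divide by $\Gamma(\|\theta\|\le M_2)\geq 1/2$, and add the contribution of $\mathcal E^c$. We obtain
\begin{equation}\label{eq:s3}
\overline E(\psi-\psi_0)\ge-3\gamma-o(1).
\end{equation}

\smallskip\noindent\emph{Step 4: the allocation actually used.}
Let $w'$ be the step function equal to $w_h'=\min(1/\lambda,\,a_h/p_h+\gamma)$ on $B_h$. Since $q_h\to p_h$ in probability, $f\to\lambda$ and $0\le a_h\le1$,
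\[
c_h\ge\frac{q_h(q_h-fa_h)}{a_h+\gamma p_h}\ge p_h\Big(\frac{p_h}{a_h+\gamma p_h}-\lambda\Big)-o_p(1).
\]
As $c_h\ge0$, this gives $c_h\ge p_h(1/w_h'-\lambda)-o_p(1)$. By Lemma \ref{lem:gauss}(a) and uniform continuity, $\psi_0\ge E\ell(G^\circ)-o_p(1)$, where $G^\circ$ is centred Gaussian with covariance $\sum_hp_h(1/w_h'-\lambda)K_h$. In this step, expectations treat $w'$ as fixed.

Apply Lemma \ref{lem:gauss}(b) to $(1/w'-\lambda)^{1/2}K_h^{1/2}\xi$ and $(1/w'-\lambda)^{1/2}e$. As $w'\ge\gamma$, it couples $G^\circ$, within mean squared distance $\gamma$, to a centred Gaussian element with covariance $\Sigma'=E[(1/w'-\lambda)C]$. The function $w=w'/(1+\gamma)$ is an allocation, because $\sum_ha_h=1$. It satisfies
\[
E[w\one_{A^c}]\le1-n_A/n+\gamma,\qquad\Sigma_w=(1+\gamma)\Sigma'+\gamma\lambda\,EC .
\]
Hence $E\ell(G^\circ)\ge E\ell(G_w)-\omega(\gamma)$, and so
\[
\psi_0\ge\cR(\ell,1-n_A/n+\alpha)-\omega(\gamma)-o_p(1).
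\]
All these quantities are bounded. Combine this inequality with \eqref{eq:s2} and \eqref{eq:s3}, and take $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Lemma \ref{lem:bayes} with $A=\emptyset$ gives the lower bound $\cR(\ell)$ for every loss. For squared error, apply this to $\ell_M(y)=\min(\|y\|^2,M)$. By Proposition \ref{prop:ney} and Lemma \ref{lem:gauss}(c), $\cR(\ell_M)\ge v-3v^2/M$. Now let $M\to\infty$.

For the upper bounds, choose $\rho$ so that Assumption \ref{a3} holds. It suffices to bound the risk along an arbitrary sequence $Q_\nu\in\cN(P,\delta_\nu)$. For squared error this is Theorem \ref{thm:clt}.

Now let $\ell$ be a loss and $w$ an allocation. For $j\ge2$, the allocations $w^{(j)}=(1-1/j)\min(w,j)+1/j$ satisfy $\sigma^2/w^{(j)}\le2\sigma^2/w+2\sigma^2$. By dominated convergence and Lemma \ref{lem:gauss}(b), $E\ell(G_{w^{(j)}})\to E\ell(G_w)$. We may therefore assume that $w$ is bounded away from $0$ and $\infty$.

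Let $\bar w_h=E(w\mid Z\in A_h)$. Omit Stage 1, and run Stage 2 with
\[
\hat w_h=\min\Big\{\frac1f,\ \frac{\beta\,\bar w_h}{\max(1,\sum_lq_l\bar w_l)}\Big\}.
\]
The sample size is at most $n$, and \eqref{eq:w} holds. Under \eqref{eq:S}, we have $\sum_lq_l\bar w_l\to Ew\le1$. So $w_\nu\to w$ in measure, and $w_\nu$ is bounded away from $0$. Hence $\|\Sigma_\nu-\Sigma_w\|_1\to0$. Lemmas \ref{lem:pop} and \ref{lem:clt}, applied along subsequences, show that the risk under $Q_\nu$ tends to $E\ell(G_w)$. Taking the infimum over $w$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
In \eqref{eq:Delta}, put $w=1/(a(X)+\lambda)$. For the three weights, $w$ equals
\[
1,\qquad \frac X{EX},\qquad \frac{X}{c_\lambda EX+\lambda X},
\]
respectively. In each case $\lambda w<1$ and $Ew\le1$. In the last case this follows from Jensen's inequality, which gives $Ew<1$ if $\lambda>0$ and $X$ is non degenerate. Conditioning on $Z$ gives
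\[
\Delta=\Sigma_w+E\big[a(X)(m-g)\otimes(m-g)\big]\succeq\Sigma_w .
\]
In particular $w$ is an allocation, and (i) follows from Proposition \ref{prop:ney}.

In (ii), every allocation has $\Sigma_w=(\tr\Sigma_w)C_0\succeq vC_0=\Sigma_*$. So $\cR(\ell)=E\ell(G_*)$ by Lemma \ref{lem:gauss}(a), and Theorem \ref{thm:clt} shows that $\Yh_\rho$ attains this value.

In (iii), $\sigma$ is a positive multiple of $X^\eta$, so $\kappa>0$ and $Ew_*=1$. Also $\Delta-\Sigma_*\succeq(\tr\Sigma_w-v)\tilde C/\tr\tilde C$. By Proposition \ref{prop:ney}, this is positive definite unless $w=w_*$ a.e. Since $\lambda w<1$, equality requires $w$ to be proportional to $X^\eta$ and $Ew=1$. This leaves only the three listed cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imp}]
Restrict $Y$ to a line in $\cH$ and project $T$ onto that line, which does not increase the error. So we may take $\cH=\mathbb R$. Let $\mathcal P$ be the set of laws with $Z$-marginal $\mu$ and $EY^2<\infty$. It is complete under the metric
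\[
\operatorname{dist}(P,Q)=\int(1+y^2)\,d|P-Q| .
\]
For fixed $\nu$, the expectation of a bounded function of the population and $U$ is continuous on $\mathcal P$, because $\|P^N-Q^N\|_{TV}\le N\operatorname{dist}(P,Q)$. Put $\operatorname{Risk}_{\nu,M}(P)=E_P\min\{n(T-\Yb)^2,M\}$. Suppose, for a contradiction, that
\begin{equation}\label{eq:eff}
\limsup_{\nu\to\infty}\operatorname{Risk}_{\nu,M}(P)\le v(P)\quad\text{for all }P\in\mathcal P\text{ and all }M .
\end{equation}

The set $\mathcal U=\{P\in\mathcal P:\mu(\sigma_P>0)>\lambda\}$ is not empty. It is open: convergence in $\mathcal P$ implies $L^1(\mu)$ convergence of the first two conditional moments, and hence convergence of $\sigma_P$ in measure. Every $P\in\mathcal U$ has $\kappa>0$.

\smallskip\noindent\emph{Step 1: uniform accuracy on a ball.}
For an integer $l\geq1$, consider the laws $P\in\mathcal U$ such that
\begin{equation}\label{eq:tight}
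\Pr\nolimits_P\big(\sqrt n\,|T-\Yb|>l\big)\le1/10\quad\text{for all }\nu\ge l .
\end{equation}
These sets are closed in $\mathcal U$. They cover $\mathcal U$, by \eqref{eq:eff} and Markov's inequality. By Baire's theorem, there is an $l$ for which \eqref{eq:tight} holds on an open ball in $\mathcal U$, with centre $P_0$ and radius $2a$, say.

There are infinitely many disjoint sets of positive $\mu$-measure. So we can choose a Borel set $A$ with $p=\mu(A)>0$ and $\int_{\{z\in A\}}(2+y^2)\,dP_0<a$. Let
\[
\mathcal V=\{P\in\mathcal P:\operatorname{dist}(P,P_0)<a,\ Y=0\text{ a.s.\ on }\{Z\in A\}\}.
\]
This set contains the law of $(Y\one\{Z\notin A\},Z)$ under $P_0$. It is relatively open in a closed subset of $\mathcal P$, and hence it is a Baire space.

\smallskip\noindent\emph{Step 2: on $\mathcal V$ the strategy wastes a fixed share of its sample.}
Choose $b$ with $pb\ge40$ and $apb>32l^2$, and put $\pi=b/n$. Let $P\in\mathcal V$, and draw a population from $P$. Mark each unit with $Z_i\in A$ independently with probability $\pi$. Form a second population by changing each marked response from $0$ to $y_\nu=(a/(2p\pi))^{1/2}$, and let $\Yb{}'$ be its mean. Its units have a law $P'$ with $\operatorname{dist}(P,P')=2p\pi+a/2$. So \eqref{eq:tight} holds for both $P$ and $P'$ once $\nu\ge\nu_0$, where $\nu_0$ does not depend on $P$.

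The number of marks is binomial with mean $Np\pi\ge40$. By Chebyshev's inequality, it is at least half its mean with probability at least $9/10$. In that case
\[
\sqrt n\,(\Yb{}'-\Yb)\ge\sqrt n\,p\pi y_\nu/2=(apb/8)^{1/2}>2l .
\]
Run the strategy on both populations with the same $U$, and let $n_A$ refer to the first run. If the first run meets no marked unit, the two runs coincide. The marks are independent of the first run given the $Z_i$. So, with $c=1/(10b)$, the probability that $n_A\le cn$ and a marked unit is met is at most $cn\pi=1/10$.

On the event $\{n_A\le cn\}$, one of four things must happen: a marked unit is met, there are too few marks, the first error exceeds $l/\sqrt n$, or the second does. Each contributes probability at most $1/10$. Therefore
\begin{equation}\label{eq:waste}
\Pr\nolimits_P(n_A>cn)\ge1/2\quad\text{for all }P\in\mathcal V\text{ and }\nu\ge\nu_0 .
\end{equation}

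\smallskip\noindent\emph{Step 3: the waste increases the local risk.}
Fix $P\in\mathcal V$ and put $\delta_\nu=n^{-1/4}$. Every $Q\in\cN(P,\delta_\nu)$ satisfies $Q\ll P$ and $\operatorname{dist}(P,Q)\le\delta_\nu E_P(1+Y^2)$. So these sets eventually lie in any given neighbourhood of $P$ in $\mathcal V$.

Since $\sigma=0$ on $A$, Proposition \ref{prop:ney} gives $\tr\Sigma_w\ge v_1:=v+\kappa^2c/2$ whenever $E[w\one_{A^c}]\le1-c/2$. For $\alpha\le c/2$, Lemma \ref{lem:gauss}(c) then gives
\[
\cR(\ell_M,1-n_A/n+\alpha)\ge v-3v_1^2/M+(\kappa^2c/2)\one\{n_A>cn\}.
\]
Apply Lemma \ref{lem:bayes} and \eqref{eq:waste}, and let $\alpha\to0$. We get
\[
\liminf_{\nu\to\infty}\ \sup_{Q\in\cN(P,\delta_\nu)}\operatorname{Risk}_{\nu,M}(Q)\ge v+\kappa^2c/4-3v_1^2/M .
\]
The right side exceeds $v$ for large $M$. In view of \eqref{eq:eff}, we can thus assign to each $P\in\mathcal V$ two integers $M,j$ and a rational number $x$ such that
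\begin{equation}\label{eq:gap}
\sup_{\nu\ge j}\operatorname{Risk}_{\nu,M}(P)\le x<\liminf_{\nu\to\infty}\ \sup_{Q\in\cN(P,\delta_\nu)}\operatorname{Risk}_{\nu,M}(Q).
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
There are countably many triples $(M,j,x)$. By Baire's theorem, the laws assigned one particular triple are dense in a non empty open subset $\mathcal O$ of $\mathcal V$. By continuity, $\operatorname{Risk}_{\nu,M}(Q)\le x$ for all $Q\in\mathcal O$ and $\nu\ge j$. Take $P\in\mathcal O$ that is assigned this triple. Then $\cN(P,\delta_\nu)\subset\mathcal O$ for large $\nu$, which contradicts the second inequality in \eqref{eq:gap}.
\end{proof}

\end{document}
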